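\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm U}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\scal}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Siegel Poincar\'e series in the discrete series range]{Vector-valued Siegel Poincar\'e series in the full discrete series range}
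\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be an irreducible polynomial representation of $\GL_n(\C)$ of highest weight $\omega_1\geq\ldots\geq\omega_n$. \v Zunar showed that for $\omega_n>2n$, the Siegel cusp forms of weight $\rho$ are spanned by the Poincar\'e series of the $K$-finite vectors in a holomorphic discrete series representation. We prove that the same series, summed with a smooth cutoff, converge and span the cusp forms whenever $\omega_n>n$, i.e., for the whole holomorphic discrete series. The sum does not depend on the cutoff, the convergence holds for every discrete subgroup of $\Sp_{2n}(\R)$, and the bound on $\omega_n$ is best possible for convergence in the Petersson norm. We also extend Godement's formula for the reproducing kernel to $\omega_n>n$, and prove non-vanishing in large level for $\omega_n>n+1$.
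\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e series are among the few general constructions of Siegel cusp forms, but they require the weight to be large. In degree $n$ and for a weight $\rho$ of highest weight $\omega_1\geq\ldots\geq\omega_n$, Godement's series for the reproducing kernel \cite{godement} needs $\omega_n>2n$. So do the spanning sets constructed by Mui\'c in degree one \cite{muic10} and by \v Zunar in every degree, first for scalar weights \cite{zunar23} and then in general \cite[Thm.\,1.1]{zunar24}. The inequality says that the discrete series representation attached to $\rho$ is integrable. Later work, such as \cite{ilmm,zunar26}, likewise concerns absolutely convergent series. In smaller weights the usual tool is Hecke's convergence factor \cite{hecke}, which takes care of weight $2$ in degree one. In degree two it has been applied to Poincar\'e series of exponential type, with a holomorphic result in weight $4$ \cite{mau} and a non-holomorphic one in weight $3$ \cite{mauwei}.

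In this paper, we remove the integrability hypothesis from \cite[Thm.\,1.1]{zunar24}. We show that \v Zunar's series can be summed, and still span the cusp forms, for all $\omega_n>n$. This is the whole range of the holomorphic discrete series, and it includes the canonical weight $\det^{n+1}$. Neither analytic continuation nor a holomorphic projection is involved.

To state the results, let $G=\Sp_{2n}(\R)$ act on the Siegel upper half-space $\calH_n$, let $K$ be the stabilizer of $iI_n$, and for $z=x+iy\in\calH_n$ choose $g_z\in G$ with $g_z.(iI_n)=z$. We fix an irreducible polynomial representation $(\rho,V)$ of $\GL_n(\C)$ of highest weight $\omega$ and a $\U(n)$-invariant inner product on $V$. For $f:\calH_n\to V$ we write
\[ (f|_\rho g)(z)=\rho(Cz+D)^{-1}f(g.z),\qquad g=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in G. \]
If $\Gamma\subseteq G$ is a discrete subgroup, the $\Gamma$-invariant functions carry the Petersson product
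\[ \scal{f_1}{f_2}_\Gamma=\frac1{\abs{\Gamma\cap\{\pm I_{2n}\}}}\int_{\Gamma\backslash\calH_n}\scal{\rho(y)f_1(z)}{f_2(z)}\,\frac{dx\,dy}{\det y^{n+1}}. \]
The holomorphic ones of finite norm form a Hilbert space $H^2_\rho(\Gamma)$. The functions averaged in \cite{zunar24} are
\[ f_{\mu,v}(z)=\mu\big((z-iI_n)(z+iI_n)^{-1}\big)\,\rho\Big(\frac{z+iI_n}{2i}\Big)^{-1}v, \]
where $\mu$ is a polynomial on $M_n(\C)$ and $v\in V$.

By a \emph{cutoff} we mean a function $\phi\in C_c^\infty(M_{2n}(\R))$ such that $\phi(Xk)=\phi(X)$ for all $k\in K$. For $T>0$ we form the locally finite sum
\begin{equation}\label{eq:PT}
\big(P^{\phi,T}_{\Gamma,\rho}f\big)(z)=\sum_{\gamma\in\Gamma}\phi\big(T^{-1}\gamma g_z\big)\,(f|_\rho\gamma)(z).
\end{equation}
For instance, if $\phi(X)=\chi(\tr XX^\top)$ with $\chi\in C_c^\infty(\R)$, the factor in \eqref{eq:PT} is the value at $\gamma.z$ of the function $\chi\big(T^{-2}\tr(y+y^{-1}+xy^{-1}x)\big)$.

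\begin{theorem}\label{thm:main}
Let $\Gamma$ be a discrete subgroup of $\Sp_{2n}(\R)$, and suppose that $\omega_n>n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\mu$ and $v$ and every cutoff $\phi$ with $\phi(0)=1$, the limit
\[ P_{\Gamma,\rho}f_{\mu,v}=\lim_{T\to\infty}P^{\phi,T}_{\Gamma,\rho}f_{\mu,v} \]
exists uniformly on compact subsets of $\calH_n$ and in the Petersson norm. It is independent of $\phi$ and lies in $H^2_\rho(\Gamma)$.
\item These limits span a dense subspace of $H^2_\rho(\Gamma)$. If $\Gamma$ is commensurable with $\Sp_{2n}(\Z)$, then the space of Siegel cusp forms is
\[ S_\rho(\Gamma)=\mathrm{span}_\C\left\{P_{\Gamma,\rho}f_{\mu,v}:\mu\in\C[M_n(\C)],\ v\in V\right\}. \]
\end{enumerate}
\end{theorem}

Where the series $\sum_\gamma f_{\mu,v}|_\rho\gamma$ converges absolutely, the limit is its sum by dominated convergence, so the notation agrees with that of \cite{zunar24}. The range of weights in Thm.\,\ref{thm:main} cannot be enlarged.

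\begin{proposition}\label{prop:sharp}
Suppose that $\omega_n\leq n$ and $H^2_\rho(\Gamma)\neq0$. Let $\phi\geq0$ be a bi-$K$-invariant cutoff with $\phi(0)=1$. Then, for some $\mu$ and $v$, the Petersson norm of $P^{\phi,T}_{\Gamma,\rho}f_{\mu,v}$ is unbounded as $T\to\infty$.
\end{proposition}

To prove Thm.\,\ref{thm:main}, we lift $f_{\mu,v}$ to $G$, truncate it, and let the result act on an arbitrary irreducible unitary representation $\sigma$. Harish-Chandra showed that the constant terms of discrete series matrix coefficients vanish. In Sec.\,\ref{sec:const}, we prove by a contour shift that after truncation, the constant term along the Siegel parabolic subgroup is of size $T^{-\sum_j(\omega_j-j)}$. Up to logarithms, the operator on $\sigma$ therefore has norm at most
\[ T^{\sum_j\abs{\Re\lambda_j}-\sum_j(\omega_j-j)}, \]
where $\lambda$ is the infinitesimal character of $\sigma$. Only those $\sigma$ that contain the $K$-type $\omega$ contribute. In Sec.\,\ref{sec:unitary}, we show that the exponent is negative for all of them except the discrete series representation itself. This inequality is of the convex hull type proposed by Salamanca-Riba and Vogan \cite{srv}, and we deduce it from the FPP theorem of Davis and Mason-Brown \cite{dmb}. Thm.\,\ref{thm:main} and Prop.\,\ref{prop:sharp} follow in Sec.\,\ref{sec:limit}.

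In Sec.\,\ref{sec:kernel}, we extend Godement's kernel formula to $\omega_n>n$. For the kernel, the summation factors can be taken independent of $z$, so that the approximating sums are holomorphic. Finally, in Sec.\,\ref{sec:nonvan}, we show that if $\omega_n>n+1$ and $f_{\mu,v}\neq0$, then $P_{\Gamma,\rho}f_{\mu,v}\neq0$ for every subgroup $\Gamma$ of a principal congruence subgroup of large enough level.

\section{Preliminaries}

\subsection{Basic notation}
Matrices and operators carry the operator norm. For $\nu,\nu'\in\C^n$, we put $(\nu,\nu')=\sum_j\nu_j\nu_j'$ and $\abs\nu=\sum_j\abs{\nu_j}$. For a function $h$ on $G$, we put $\check h(g)=h(g^{-1})$ and $h^*(g)=\overline{h(g^{-1})}$. If $h\in C_c(G)$, then $P_\Gamma h=\sum_{\gamma\in\Gamma}h(\gamma\,\cdot\,)$, and $\sigma(h)=\int_Gh(g)\sigma(g)\,dg$ for a representation $\sigma$ of $G$.

\subsection{The symplectic group}
For a real symmetric matrix $x$, for $a\in\GL_n(\R)$, and for $A+iB\in\U(n)$, let
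\[ n_x=\begin{pmatrix}I_n&x\\0&I_n\end{pmatrix},\qquad m_a=\begin{pmatrix}a&0\\0&a^{-\top}\end{pmatrix},\qquad k_{A+iB}=\begin{pmatrix}A&B\\-B&A\end{pmatrix}. \]
The map $u\mapsto k_u$ identifies $\U(n)$ with $K$ and turns $\rho$ into a $K$-type $\rho_K$ of highest weight $\omega$. We give $K$ volume $1$, and normalize $dg$ to induce the measure $\det y^{-n-1}dx\,dy$ on $\calH_n$.

The positive roots of the diagonal torus of $K$ are the compact roots $e_r-e_s$ $(r<s)$ and the non-compact roots $e_r+e_s$ $(r\leq s)$. The root spaces of the roots $-e_r-e_s$ span a subspace $\mathfrak p_\C^-$ of $\mathfrak g_\C=\mathfrak k_\C\oplus\mathfrak p_\C$. Let $\delta$ and $\delta_c$ be the half-sums of the positive and of the positive compact roots. We define $\Lambda\in\Z^n$ by the last of the formulas
\[ \delta_j=n+1-j,\qquad(\delta_c)_j=\tfrac{n+1}2-j,\qquad\Lambda_j=\omega_j-j. \]
Thus $\omega+2\delta_c=\Lambda+\delta$. If $\omega_n>n$, then $\abs\Lambda=\abs\omega-\frac{n(n+1)}2$.

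The infinitesimal character of an irreducible representation $\sigma$ is a vector $\lambda\in\C^n$, defined up to permutations and sign changes. We denote by
\[ \beta(\sigma)=(\beta_1,\ldots,\beta_n),\qquad\beta_1\geq\ldots\geq\beta_n\geq0, \]
the numbers $\abs{\Re\lambda_j}$ in decreasing order.

\subsection{The lift to the group}
The lift of $f:\calH_n\to V$ is $F_f(g)=(f|_\rho g)(iI_n)$. The lifts are exactly the functions $F:G\to V$ with $F(gk_u)=\rho(\overline u)^{-1}F(g)$. Their components $\scal{F_f}v$ are of type $\rho_K$ under right translation, and $f$ is holomorphic if and only if $F_f$ is smooth and killed by $\mathfrak p_\C^-$ \cite[Lem.\,4.2 and 4.4]{zunar24}. The Petersson product corresponds to the inner product of $L^2(\Gamma\backslash G,V)$.

Let $\calD_n$ be the set of complex symmetric matrices of norm less than $1$. A holomorphic function $f:\calH_n\to V$ can be written uniquely as
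\[ f(z)=\rho\Big(\frac{z+iI_n}{2i}\Big)^{-1}p_f\big((z-iI_n)(z+iI_n)^{-1}\big) \]
with $p_f:\calD_n\to V$ holomorphic. The expansion of $p_f$ into homogeneous polynomials gives a locally uniformly convergent expansion $f=\sum_{d\geq0}f_d$. Each $f_d$ is a finite sum of functions $f_{\mu,v}$. Let $\calO_\rho$ be the space of those $f$ for which $p_f$ extends holomorphically to a neighbourhood of $\overline{\calD_n}$, and put $\norm f_\infty=\sup_{\calD_n}\norm{p_f}$.

\begin{lemma}\label{lem:O}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space $\calO_\rho$ is stable under $G$ and $\mathfrak g$, and $\norm{f|_\rho k}_\infty=\norm f_\infty$ for $k\in K$.
\item Let $f\in\calO_\rho$. If $\omega_n>n$, then $F_f\in L^2(G,V)$. If $\omega_n>n+1$, then the function $\norm gF_f(g)$ is square-integrable as well.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $G$ with Cayley transform $\left(\begin{smallmatrix}A&B\\\overline B&\overline A\end{smallmatrix}\right)$ sends $p_f$ to
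\[ w\mapsto\rho(\overline Bw+\overline A)^{-1}p_f\big((Aw+B)(\overline Bw+\overline A)^{-1}\big). \]
Here $\norm{A^{-1}B}<1$, so $\overline Bw+\overline A$ is invertible on $\overline{\calD_n}$. On $K$, the matrix $A$ is unitary and $B=0$. This gives (i).

Let $a=\diag(e^{t_1},\ldots,e^{t_n})$ with $t_1\geq\ldots\geq t_n\geq0$. The vector $F_f(m_a)$ is obtained by applying $\rho\big(\frac12(a+a^{-1})\big)^{-1}$ to a value of $p_f$. All coordinates of all weights of $\rho$ are at least $\omega_n$. Hence, by (i), on $Km_aK$ we have
\[ \norm{F_f}\leq\norm f_\infty\prod_j(\cosh t_j)^{-\omega_n}. \]
The density of $dg$ in these coordinates is $O(e^{2n\sum_jt_j})$, and $\norm{m_a}=e^{t_1}$. This gives (ii).
\end{proof}

\subsection{The discrete series}
By a theorem of Harish-Chandra \cite{hc56} (see also \cite[exp.\,6]{godement}), there is a non-zero holomorphic $f$ with $F_f\in L^2(G,V)$ if and only if $\omega_n>n$. In that case, there is a unique irreducible unitary representation $\pi$ of $G$ that contains a copy of $\rho_K$ killed by $\mathfrak p_\C^-$. It belongs to the discrete series and has infinitesimal character $\Lambda$. (It is the representation $\pi_\rho^*$ of \cite[Lem.\,3.2]{zunar24}.) We need the equality case of Parthasarathy's Dirac inequality.

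\begin{lemma}\label{lem:dirac}
Suppose that $\omega_n>n$. Let $\sigma$ be an irreducible unitary representation with infinitesimal character $\Lambda$ that contains $\rho_K$. Then $\mathfrak p_\C^-$ kills all vectors of type $\rho_K$ in $\sigma$, and $\sigma\cong\pi$.
\end{lemma}

\begin{proof}
For suitable root vectors $E_\alpha$ with $\overline{E_\alpha}=E_{-\alpha}$, the Casimir elements of $G$ and $K$ are related by $\Omega=\Omega_K+\sum_\alpha(2E_\alpha E_{-\alpha}-[E_\alpha,E_{-\alpha}])$, where $\alpha$ runs over the positive non-compact roots. For a vector $u$ of type $\rho_K$, this gives
\[ \scal{\sigma(\Omega)u}u=\big((\Lambda,\Lambda)-(\delta,\delta)\big)\norm u^2-2\sum_\alpha\norm{\sigma(E_{-\alpha})u}^2. \]
Since $\sigma(\Omega)=(\Lambda,\Lambda)-(\delta,\delta)$, the last sum vanishes.
\end{proof}

\section{Truncated matrix coefficients and their constant terms}\label{sec:const}

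In this section, $\omega_n>n$. Let $\phi$ be a cutoff supported in $\{\norm X\leq1\}$, with an arbitrary value at $0$. For $f\in\calO_\rho$, $v\in V$, and $T\geq2$, we put
\begin{equation}\label{eq:h}
h_T(g)=\phi(T^{-1}g)\scal{F_f(g)}v,\qquad g\in G.
\end{equation}
The implied constants in this section are of the form $C(\rho,\phi)\norm f_\infty\norm v$.

\begin{proposition}\label{prop:const}
Let $k,k'\in K$, and let $a\in\GL_n(\R)$ have singular values $e^{t_1}\geq\ldots\geq e^{t_n}$. Then
\begin{equation}\label{eq:const}
\abs{\det a}^{-\frac{n+1}2}\abs{\int_{x=x^\top}h_T(kn_xm_ak')\,dx}\ll T^{-\abs\Lambda}\,e^{-(\delta_c,t)},
\end{equation}
and the left-hand side vanishes unless $\abs{t_j}\leq\log T$ for all $j$.
\end{proposition}

\begin{proof}
Translating $h_T$ by $K$ on either side replaces $\phi$, $f$, and $v$ by $K$-translates. This does not change $\norm f_\infty$, $\norm v$, or the bounds on the support and the derivatives of $\phi$. Moreover, the elements $m_o$ with $o\in\mathrm O(n)$ lie in $K$, and conjugation by them preserves $dx$. So we may assume that $k=k'=1$ and $a=\diag(e^{t_1},\ldots,e^{t_n})$.

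For $s\in[0,1]$, put
\[ \psi(x)=\phi\left(\frac1T\begin{pmatrix}a&xa^{-1}\\0&a^{-1}\end{pmatrix}\right),\qquad u(x,s)=\rho(a)\,f\big(x+ia^2+isTa\big), \]
and $J(s)=\int\psi(x)\scal{u(x,s)}v\,dx$. The integral in \eqref{eq:const} is $J(0)$. On the support of $\psi$, the matrices $a$, $a^{-1}$, and $xa^{-1}$ have norm at most $T$. This proves the last assertion. It also gives $\abs{x_{r,j}}\leq Te^{t_j}$ for $r\leq j$, so the support of $\psi$ has volume at most
\[ W=(2T)^{\frac{n(n+1)}2}e^{\sum_jjt_j}. \]

Next, we bound $u(x,s)$ for $s>0$ and $x$ in this support. With $z=x+ia^2+isTa$, the vector $u(x,s)$ is obtained by applying $\rho(2iB^{-1})$ to a value of $p_f$, where
\[ B=(z+iI_n)a^{-1}=xa^{-1}+i\big(a+a^{-1}+sTI_n\big). \]
We have $\norm B\leq4T$. Since $\abs{\det z'}\geq\det\Im z'$ for $z'\in\calH_n$, we also have $\abs{\det B}\geq(sT)^n$. Hence
\[ \norm{B^{-1}}\leq\frac{\norm B^{n-1}}{\abs{\det B}}\leq4^{n-1}s^{-n}T^{-1}. \]
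As $\rho$ is a homogeneous polynomial map of degree $\abs\omega$, we obtain
\[ \abs{\scal{u(x,s)}v}\ll s^{-M}T^{-\abs\omega},\qquad M=n\abs\omega. \]

Let $\partial$ be the derivative with respect to $x$ in the direction $Ta$. It moves the argument of $\phi$ in the fixed direction $\left(\begin{smallmatrix}0&I_n\\0&0\end{smallmatrix}\right)$, so each $\partial^j\psi$ is bounded independently of $a$ and $T$. Since $f$ is holomorphic, $\frac{\partial u}{\partial s}=i\,\partial u$. Integrating by parts, we find for $0\leq j\leq M+1$ that
\[ \abs{J^{(j)}(s)}=\abs{\int(\partial^j\psi)(x)\scal{u(x,s)}v\,dx}\ll W s^{-M}T^{-\abs\omega}. \]
The function $J$ is smooth on $[0,1]$, and Taylor's formula at $s=1$ reads
\[ J(0)=\sum_{j=0}^M\frac{(-1)^j}{j!}J^{(j)}(1)+\frac{(-1)^{M+1}}{M!}\int_0^1s^MJ^{(M+1)}(s)\,ds. \]
Thus $\abs{J(0)}\ll WT^{-\abs\omega}$. Multiplying by $\abs{\det a}^{-\frac{n+1}2}=e^{-\frac{n+1}2\sum_jt_j}$ gives \eqref{eq:const}.
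\end{proof}

As in the Paley--Wiener theorem, the constant term controls the action on the principal series, and through it the action on every irreducible representation.

\begin{proposition}\label{prop:norm}
There is a constant $c=c(n)$ such that for every irreducible unitary representation $\sigma$ of $G$, with $\beta=\beta(\sigma)$, we have
\[ \norm{\sigma(\check h_T)}\ll T^{\abs\beta-\abs\Lambda}\,\min\left\{\log T,\ 1+\beta_n^{-1}\right\}^c. \]
The implied constant does not depend on $\sigma$.
\end{proposition}

\begin{proof}
Put $h=\overline{h_T}$. Then $\sigma(\check h_T)=\sigma(h)^*$, and $h$ also satisfies Prop.\,\ref{prop:const}.

For $\epsilon\in\{0,1\}^n$ and $\nu\in\C^n$, the principal series representation $I_{\epsilon,\nu}$ acts by right translation on the functions $\psi$ on $G$ such that
\[ \psi(n_xm_ug)=\prod_j\mathrm{sgn}(u_{j,j})^{\epsilon_j}\abs{u_{j,j}}^{\nu_j+\delta_j}\,\psi(g) \]
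for all upper-triangular $u\in\GL_n(\R)$. We use the norm of $L^2(K)$. By the subquotient theorem, $\sigma$ is infinitesimally equivalent to a subquotient of some $I_{\epsilon,\nu}$. Parameters conjugate under the Weyl group give the same composition factors (see \cite[\S4.1]{vogan81} for both facts), so we may assume that $\Re\nu=\beta$.

The function $h^**h$ is $K$-finite on both sides. Hence $\sigma(h^**h)$ is a positive operator of finite rank, whose eigenvalues are determined by the $K$-finite matrix coefficients of $\sigma$. Its largest eigenvalue $\norm{\sigma(h)}^2$ is therefore an eigenvalue of $I_{\epsilon,\nu}(h^**h)$. Since $I_{\epsilon,\nu}(h^*)$ is the adjoint of $I_{\epsilon,-\overline\nu}(h)$, we get
\[ \norm{\sigma(h)}^2\leq\norm{I_{\epsilon,\nu}(h)}\,\norm{I_{\epsilon,-\overline\nu}(h)}. \]
So it suffices to prove the stated bound for $\norm{I_{\epsilon,\nu}(h)}$ when $\Re\nu=\pm\beta$.

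Write $a\in\GL_n(\R)$ as $uo$, with $o\in\mathrm O(n)$ and $u$ upper-triangular with diagonal entries $e^{H_j(a)}$. Then
\[ \abs{\psi(n_xm_ak')}=\abs{\det a}^{\frac{n+1}2}e^{(\pm\beta+\delta_c,H(a))}\abs{\psi(m_ok')}. \]
In the coordinates $g=n_xm_ak'$ we have $dg=\abs{\det a}^{-n-1}dx\,da\,dk'$, where $da$ is a Haar measure. We apply Prop.\,\ref{prop:const} to $(I_{\epsilon,\nu}(h)\psi)(k)=\int_Gh(k^{-1}g)\psi(g)\,dg$ and use that $\norm\psi_{L^1(K)}\leq\norm\psi_{L^2(K)}$. This yields
\begin{equation}\label{eq:Inu}
\norm{I_{\epsilon,\nu}(h)}\ll T^{-\abs\Lambda}\int_{\norm a,\norm{a^{-1}}\leq T}e^{-(\delta_c,t)}\,e^{(\pm\beta+\delta_c,H(a))}\,da,
\end{equation}
where $t=t(a)$ is as in Prop.\,\ref{prop:const}.

On the domain of integration, $\abs{H_j(a)}\leq\log T$ and $\sum_jH_j(a)=\sum_jt_j$. Putting $s_j=\log T\mp t_j\in[0,2\log T]$, we thus have
\[ (\pm\beta,H(a))=\abs\beta\log T-\sum_j\beta_j\big(\log T\mp H_j(a)\big)\leq\abs\beta\log T-\beta_n\abs s. \]
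After this bound is inserted in \eqref{eq:Inu}, the only factor that is not bi-$\mathrm O(n)$-invariant is $e^{(\delta_c,H(a))}$. Its average over left translations by $\mathrm O(n)$ is the Harish-Chandra function $\Xi$ of $\GL_n(\R)$. By \cite[Ch.\,VII, \S8]{knapp}, for some $d=d(n)$,
\[ \Xi(a)=O\big((1+t_1-t_n)^de^{-(\delta_c,t)}\big). \]
Moreover, $t_1-t_n\leq\abs s$, and the density of $da$ in Cartan coordinates is $O(e^{2(\delta_c,t)})$. The exponentials in $(\delta_c,t)$ cancel, and we are left with
\[ \norm{I_{\epsilon,\nu}(h)}\ll T^{\abs\beta-\abs\Lambda}\int_{[0,2\log T]^n}e^{-\beta_n\abs s}(1+\abs s)^d\,ds. \]
This proves the proposition with $c=n+d$.
\end{proof}

\section{Unitary representations containing $\rho_K$}\label{sec:unitary}

We recall cohomological induction from \cite[Ch.\,V]{kv}. Up to conjugacy, a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$ of $\mathfrak g_\C$ is given by a non-increasing vector $\xi\in\R^n$: the roots $\alpha$ of $\mathfrak l$ and of $\mathfrak u$ are those with $(\alpha,\xi)=0$ and with $(\alpha,\xi)>0$, respectively. The Levi subgroup $L$ is a product of unitary groups and one group $\Sp_{2m}(\R)$, $m\geq0$. We write $\delta(\,\cdot\,)$ for the half-sum of the roots in a subspace, and $\calL_{\mathfrak q}$ for cohomological induction in degree $\dim(\mathfrak u\cap\mathfrak k_\C)$.

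Let $Y$ be an irreducible $(\mathfrak l,L\cap K)$-module with infinitesimal character $\lambda-\delta(\mathfrak u)$, where $\lambda\in\R^n$. We use the following facts.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} The module $\calL_{\mathfrak q}(Y)$ has infinitesimal character $\lambda$. If it contains the $K$-type of highest weight $\omega$, then $Y\otimes\mathrm{Sym}(\mathfrak u\cap\mathfrak p_\C)$ contains the $(L\cap K)$-type of highest weight $\omega-2\delta(\mathfrak u\cap\mathfrak p_\C)$ \cite[Cor.\,5.25 and Thm.\,5.35]{kv}.
\item\label{L2} Suppose that $Y$ is weakly good, i.e., $(\lambda,\alpha)\geq0$ for all roots $\alpha$ of $\mathfrak u$. Then $\calL_{\mathfrak q}(Y)$ is irreducible or zero, it is unitary if $Y$ is, and it may be computed in stages \cite[Ch.\,VIII, IX, and XI]{kv}.
\end{enumerate}

The main input is the following case of \cite[Thm.\,1.1]{dmb}.

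\begin{theorem}[Davis and Mason-Brown]\label{thm:fpp}
Let $\sigma$ be an irreducible unitary representation of $\Sp_{2n}(\R)$ with real infinitesimal character $\beta_1\geq\ldots\geq\beta_n\geq0$, and put $\beta_{n+1}=0$. If $\beta_j-\beta_{j+1}>1$ for some $j$, then the $(\mathfrak g,K)$-module of $\sigma$ is $\calL_{\mathfrak q}(Y)$ for some $\mathfrak q\neq\mathfrak g_\C$ and some irreducible, unitary, weakly good $Y$.
\end{theorem}

\begin{proposition}\label{prop:dich}
Suppose that $\omega_n>n$. Let $\sigma$ be an irreducible unitary representation of $G$ that contains $\rho_K$, and let $\beta=\beta(\sigma)$. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\abs\beta\leq\abs\Lambda-1$.
\item The infinitesimal character of $\sigma$ is real, and for some $r\in\{0,\ldots,n\}$ we have $\beta_j=\Lambda_j$ for $j\leq r$ and $\beta_j\leq\delta_j$ for $j>r$.
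\end{enumerate}
In particular, since $\delta_j\leq\Lambda_j$ for all $j$, we always have $\abs\beta\leq\abs\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $n$.

\emph{Real infinitesimal character.} Consider the ways of writing $\sigma$ as $\calL_{\mathfrak q}(Y_1\boxtimes Y_2)$, with $Y_1\boxtimes Y_2$ irreducible, unitary, and weakly good, and with
\[ \xi=(\underbrace{1,\ldots,1}_{r'},\underbrace{0,\ldots,0}_m,\underbrace{-1,\ldots,-1}_{r''}),\qquad L=\U(r',r'')\times\Sp_{2m}(\R). \]
There is at least one, with $m=n$. Choose one with $m$ minimal, and put $r=n-m$. Weak goodness implies that $(\lambda,\xi)=\beta_1+\ldots+\beta_r$ and that $Y_2$ has infinitesimal character $(\beta_{r+1},\ldots,\beta_n)$.

Suppose that $\beta_j-\beta_{j+1}>1$ for some $j>r$. By Thm.\,\ref{thm:fpp} for $Y_2$ and \ref{L2}, $\sigma$ would be induced in the weakly good range from a Levi subgroup with a smaller symplectic factor. Using \ref{L2} again to merge the unitary factors into one, we would contradict the minimality of $m$. Hence
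\[ \beta_j\leq n+1-j=\delta_j,\qquad j>r. \]

The vector $\xi$ corresponds to a central element of $\mathfrak l$, which acts on $Y_1\boxtimes Y_2$ by $(\lambda-\delta(\mathfrak u),\xi)$ and on $\mathfrak u$ with positive integer eigenvalues. So \ref{L1} gives an integer $l\geq0$ such that
\[ (\omega-2\delta(\mathfrak u\cap\mathfrak p_\C),\xi)=(\lambda-\delta(\mathfrak u),\xi)+l. \]
Since $(\delta(\mathfrak u),\xi)=\sum_{j\leq r}\delta_j$ and $(\delta(\mathfrak u\cap\mathfrak k_\C),\xi)=(\delta_c,\xi)$, this says that
\[ \sum_{j\leq r}\beta_j=(\Lambda+\delta,\xi)-\sum_{j\leq r}\delta_j-l. \]
The coordinates of $\Lambda+\delta$ are positive integers. If $r''>0$ or $l>0$, it follows that $\sum_{j\leq r}\beta_j\leq\sum_{j\leq r}\Lambda_j-1$, and (a) holds.

If $r''=l=0$, then the type $\omega-2\delta(\mathfrak u\cap\mathfrak p_\C)$ occurs in $Y_1\boxtimes Y_2$ itself. So $Y_1$ is the representation of $\U(r)$ of highest weight $(\omega_j-n-1)_{j\leq r}$. Adding the half-sum of the positive roots of $\U(r)$ and $\delta(\mathfrak u)$, we find that
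\[ \beta_j=(\omega_j-n-1)+\Big(\frac{r+1}2-j\Big)+\Big(n-\frac{r-1}2\Big)=\Lambda_j,\qquad j\leq r. \]
Thus (b) holds.

\emph{Non-real infinitesimal character.} By \cite[Thm.\,16.10]{knapp}, $\sigma$ is unitarily induced from a proper parabolic subgroup. By induction in stages, it is induced from an irreducible unitary representation $\tau\boxtimes\sigma'$ of $\GL_r(\R)\times\Sp_{2m}(\R)$, where $r\geq1$ and $r+m=n$. Then $\abs\beta=\abs{\Re\lambda_\tau}+\abs{\beta(\sigma')}$, where $\lambda_\tau\in\C^r$ is the infinitesimal character of $\tau$.

By Frobenius reciprocity, $\rho|_{\U(r)\times\U(m)}$ has a constituent of highest weight $(\omega'',\omega')$ such that $\omega'$ occurs in $\sigma'$ and $\omega''$ has an $\mathrm O(r)$-type in common with $\tau$. All coordinates of $\omega''$ and $\omega'$ are at least $\omega_n$, and $\abs{\omega''}+\abs{\omega'}=\abs\omega$. By the induction hypothesis (or trivially if $m=0$),
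\begin{equation}\label{eq:sp}
\abs{\beta(\sigma')}\leq\abs{\omega'}-\tfrac{m(m+1)}2.
\end{equation}

The representation $\tau$ is the Langlands quotient of a representation induced from $\bigotimes_i\tau_i\abs{\det}^{s_i}$. Here $s_i\in\R$, and $\tau_i$ is either a unitary character of $\GL_1(\R)$ or a unitary discrete series representation of $\GL_2(\R)$. In the second case, the infinitesimal character of $\tau_i$ has real part $(l_i/2,-l_i/2)$ with $l_i\geq1$, and the $\mathrm{SO}(2)$-weights of $\tau_i$ exceed $l_i$ in absolute value. Since $\tau$ has bounded matrix coefficients, its Langlands exponent lies in the convex hull of the Weyl group orbit of $(\frac{r-1}2,\ldots,\frac{1-r}2)$ \cite[Ch.\,IV, \S5]{bw}. In particular, $\abs{s_i}\leq\frac{r-1}2$ for all $i$.

By Frobenius reciprocity again, the $\U(r)$-type $\omega''$ contains a character $(j_i)_i$ of the product of the groups $\mathrm{SO}(2)$ with $\abs{j_i}>l_i$. The $j_i$ are differences of disjoint pairs of coordinates of one weight of $\omega''$. These coordinates are at least $\omega_n$, and all $r$ of them add up to $\abs{\omega''}$. Hence $\sum_il_i\leq\abs{\omega''}-r\omega_n$, and
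\begin{equation}\label{eq:gl}
\abs{\Re\lambda_\tau}\leq\abs{\omega''}-r\omega_n+\tfrac{r(r-1)}2.
\end{equation}
We add \eqref{eq:sp} and \eqref{eq:gl}. As $\frac{n(n+1)}2=\frac{m(m+1)}2+rn-\frac{r(r-1)}2$, the result is $\abs\beta\leq\abs\Lambda-r(\omega_n-n)$. Thus (a) holds.
\end{proof}

\begin{corollary}\label{cor:decay}
Suppose that $\omega_n>n$, and let $h_T$ be as in \eqref{eq:h}. Let $\sigma$ run over the irreducible unitary representations of $G$. With implied constants as in Sec.\,\ref{sec:const}, we have the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{\sigma(\check h_T)}\ll1$, uniformly in $\sigma$ and $T$.
\item If $\sigma\not\cong\pi$, then $\norm{\sigma(\check h_T)}\to0$ as $T\to\infty$.
\item If $\omega_n>n+1$, then $\norm{\sigma(\check h_T)}\ll T^{-1}(\log T)^c$, uniformly in $\sigma\not\cong\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\phi$ is right $K$-invariant, $h_T$ is of type $\rho_K$ under right translation. So the image of $\sigma(\check h_T)$ consists of vectors of type $\rho_K$, and we may assume that $\sigma$ contains $\rho_K$. In case (a) of Prop.\,\ref{prop:dich}, all three claims follow from Prop.\,\ref{prop:norm}.

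In case (b), we have $\beta_j\leq\Lambda_j$ for all $j$. So either $\abs\beta\leq\abs\Lambda-\frac12$, or $\beta_n\geq\Lambda_n-\frac12\geq\frac12$. Either way, Prop.\,\ref{prop:norm} gives (i). If $\sigma\not\cong\pi$, then $\beta\neq\Lambda$ by Lem.\,\ref{lem:dirac}. Hence $\abs\beta<\abs\Lambda$, which gives (ii). Moreover $r<n$, so $\beta_n\leq1$. If $\omega_n>n+1$, then $\Lambda_n\geq2$, so $\abs\beta\leq\abs\Lambda-1$, which gives (iii).
\end{proof}

\section{Truncated Poincar\'e series and their limits}\label{sec:limit}

Let $\Gamma$ be a discrete subgroup of $G$, and let $R$ be the right regular representation on $L^2(\Gamma\backslash G)$. Call $(h_T)_{T\geq2}$ a \emph{truncated family} if it is a finite sum of families of the form \eqref{eq:h}, and denote its pointwise limit by $h_\infty$.

\begin{lemma}\label{lem:strong}
Suppose that $\omega_n>n$, and let $(h_T)$ be a truncated family. Then $R(\check h_T)$ converges strongly to an operator $A$ that depends only on $h_\infty$. The image of $A$ consists of smooth functions killed by $\mathfrak p_\C^-$. If $\omega_n>n+1$, then $\norm{R(\check h_T)-A}\ll T^{-1}(\log T)^c$, uniformly in $\Gamma$.
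\end{lemma}

\begin{proof}
By Schur orthogonality, $\norm{\pi(h)}\leq d_\pi^{-1/2}\norm h_{L^2(G)}$ for $h\in C_c(G)$, where $d_\pi$ is the formal degree. By Lem.\,\ref{lem:O}(ii), $h_T\to h_\infty$ in $L^2(G)$. If $\omega_n>n+1$, the error is $O(T^{-1})$, because $\phi(T^{-1}g)-\phi(0)=O(T^{-1}\norm g)$. So on the $\pi$-isotypic component, $R(\check h_T)$ converges in norm, with the same error, to a limit determined by $h_\infty$. The image of this limit is of type $\rho_K$. Hence it consists of smooth vectors killed by $\mathfrak p_\C^-$, by Lem.\,\ref{lem:dirac}.

The orthogonal complement is a direct integral of irreducible representations not equivalent to $\pi$. There $R(\check h_T)\to0$ strongly, by Cor.\,\ref{cor:decay}(i)--(ii) and dominated convergence. The rate follows from Cor.\,\ref{cor:decay}(iii).
\end{proof}

\begin{theorem}\label{thm:conv}
Suppose that $\omega_n>n$. Then Thm.\,\ref{thm:main}\textup{(i)} holds with any $f\in\calO_\rho$ in place of $f_{\mu,v}$.
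\end{theorem}

\begin{proof}
After rescaling $T$, we may assume that $\phi$ is supported in the unit ball. The components of the lift of $P^{\phi,T}_{\Gamma,\rho}f$ are the functions $P_\Gamma h_T$, with $h_T$ as in \eqref{eq:h}.

Let $\mathcal U(\mathfrak g)$ act on functions on $G$ by differentiating left translations. For $X\in\mathfrak g$, the function $Y\mapsto\frac d{dt}\phi(e^{-tX}Y)\big|_{t=0}$ is again a cutoff supported in the unit ball, and it vanishes at $0$. By the Leibniz rule and Lem.\,\ref{lem:O}(i), it follows that for every $D\in\mathcal U(\mathfrak g)$, the family $(Dh_T)$ is a truncated family with limit $Dh_\infty$.

We now use a parametrix of a high power of an elliptic operator, as in \cite{duflo} and \cite[\S4]{arthur}. For every neighbourhood $U$ of $1$ in $G$, it provides $D\in\mathcal U(\mathfrak g)$ and $\alpha_1,\alpha_2\in C_c(U)$ such that $h=\alpha_1*Dh+\alpha_2*h$ for all $h\in C_c^\infty(G)$. Summing over $\Gamma$, we obtain
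\begin{equation}\label{eq:param}
P_\Gamma h_T=R\big((Dh_T)^\vee\big)P_\Gamma\alpha_1+R(\check h_T)P_\Gamma\alpha_2.
\end{equation}
The functions $P_\Gamma\alpha_i$ lie in $C_c(\Gamma\backslash G)$. So by Lem.\,\ref{lem:strong}, $P_\Gamma h_T$ converges in $L^2(\Gamma\backslash G)$ to a smooth function killed by $\mathfrak p_\C^-$. The limit depends only on $h_\infty=\scal{F_f}v$. Thus $P^{\phi,T}_{\Gamma,\rho}f$ converges in the Petersson norm to an element of $H^2_\rho(\Gamma)$ that is independent of $\phi$.

The same argument applies to every truncated family. Since $\Omega$ is bi-invariant, $\Omega^jP_\Gamma h_T=P_\Gamma(\Omega^jh_T)$ therefore converges in $L^2(\Gamma\backslash G)$ for every $j\geq0$. On functions of right type $\rho_K$, the operator $\Omega$ differs by a constant from the left-invariant elliptic operator $\Omega-2\Omega_K$. Interior elliptic estimates and the Sobolev embedding show that the convergence is uniform on compact sets.
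\end{proof}

The next lemma holds for every $\omega$.

\begin{lemma}\label{lem:unfold}
Let $\Phi\in H^2_\rho(\Gamma)$ and $g_0\in G$, and let $f\in\calO_\rho$ satisfy $f=f_d$. Let $\phi$ be a real bi-$K$-invariant cutoff, and put $\phi'=\phi(g_0^{-1}\,\cdot\,)$. Then
\[ \scal\Phi{P^{\phi',T}_{\Gamma,\rho}\big(f|_\rho g_0^{-1}\big)}_\Gamma=\int_G\phi(T^{-1}g)\scal{F_{(\Phi|_\rho g_0)_d}(g)}{F_f(g)}\,dg. \]
If $\omega_n>n$, it follows that
\begin{equation}\label{eq:pair}
\scal\Phi{P_{\Gamma,\rho}\big(f|_\rho g_0^{-1}\big)}_\Gamma=\scal{F_{(\Phi|_\rho g_0)_d}}{F_f}_{L^2(G,V)}.
\end{equation}
\end{lemma}

\begin{proof}
Unfolding gives the first formula with $\Phi|_\rho g_0$ in place of $(\Phi|_\rho g_0)_d$. The integrand has compact support, so we may expand $\Phi|_\rho g_0$ and integrate termwise. The element $k_{e^{it}I_n}$ multiplies the term of degree $j$ by $e^{i(\abs\omega+2j)t}$, and left translation by it preserves $\phi$. So only $j=d$ contributes. To obtain \eqref{eq:pair}, take $\phi(0)=1$, let $T\to\infty$, and use Thm.\,\ref{thm:conv} and Lem.\,\ref{lem:O}.
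\end{proof}

The following fact is known (cf.\ \cite{weissauer}); we include the short proof.

\begin{lemma}\label{lem:cusp}
If $\Gamma$ is commensurable with $\Sp_{2n}(\Z)$ and $\omega_n>n$, then $H^2_\rho(\Gamma)=S_\rho(\Gamma)$.
\end{lemma}

\begin{proof}
Cusp forms are square-integrable. Conversely, let $\Phi\in H^2_\rho(\Gamma)$ and $\gamma_0\in\Sp_{2n}(\Z)$, and write $(\Phi|_\rho\gamma_0)(z)=\sum_Sa_Se^{2\pi i\tr(Sz)}$, with $S$ rational and symmetric. We must show that $a_S=0$ if $S$ is not positive definite. Such an $S$ is non-positive on some primitive integer vector. Replacing $\gamma_0$ by $\gamma_0m_u$ with $u\in\GL_n(\Z)$, we may assume that $S_{n,n}\leq0$.

Let $E$ be the set of symmetric $y$ with $y_{n,n}>1$ whose other entries differ from those of $I_n$ by less than $\frac1{2n}$. The points $x+iy$ with $x$ in a period box and $y\in E$ lie in a Siegel set. So Bessel's inequality gives
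\[ \int_E\scal{\rho(y)a_S}{a_S}e^{-4\pi\tr(Sy)}\det y^{-n-1}\,dy<\infty. \]
On $E$, the trace $\tr(Sy)$ is bounded above and $\det y\asymp y_{n,n}$. Also $y\geq\frac12I_n$, so the eigenvalues of $\rho(y)$ are $\gg\det y^{\omega_n}$. Hence $\norm{a_S}^2\int_1^\infty t^{\omega_n-n-1}dt<\infty$, which forces $a_S=0$.
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:main}]
Part (i) is contained in Thm.\,\ref{thm:conv}. Let $\Phi\in H^2_\rho(\Gamma)$ be orthogonal to all $P_{\Gamma,\rho}f_{\mu,v}$. Then \eqref{eq:pair}, with $g_0=1$ and $f=\Phi_d$, shows that $\Phi_d=0$ for every $d$. So $\Phi=0$, and the span is dense. If $\Gamma$ is commensurable with $\Sp_{2n}(\Z)$, then $H^2_\rho(\Gamma)=S_\rho(\Gamma)$ by Lem.\,\ref{lem:cusp}, and this space is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Prop.\,\ref{prop:sharp}]
Choose $\Phi\in H^2_\rho(\Gamma)$ and $d$ such that $f=\Phi_d\neq0$. By Lem.\,\ref{lem:unfold},
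\[ \scal\Phi{P^{\phi,T}_{\Gamma,\rho}f}_\Gamma=\int_G\phi(T^{-1}g)\norm{F_f(g)}^2\,dg. \]
Since $\omega_n\leq n$, the function $F_f$ is not square-integrable, so by Fatou's lemma the right-hand side tends to infinity. As $f$ is a finite sum of functions $f_{\mu,v}$, the claim follows.
\end{proof}

\section{The reproducing kernel}\label{sec:kernel}

Suppose that $\omega_n>n$. By Schur's lemma, there is a constant $C_\rho>0$ such that $\scal{F_{f_{1,v}}}{F_{f_{1,v'}}}_{L^2(G,V)}=C_\rho\scal v{v'}$. For $\zeta\in\calH_n$ and $v\in V$, let
\[ K_{\zeta,v}(z)=\rho\Big(\frac{z-\overline\zeta}{2i}\Big)^{-1}v. \]
With $\eta=\Im\zeta$ and $g_\zeta=n_{\Re\zeta}m_{\eta^{1/2}}$, we have $K_{\zeta,v}=f_{1,\rho(\eta^{-1/2})v}|_\rho g_\zeta^{-1}\in\calO_\rho$. The first part of the next corollary is Godement's formula \cite[exp.\,10]{godement} when $\omega_n>2n$.

\begin{corollary}\label{cor:kernel}
Let $\Gamma$ be a discrete subgroup of $G$, and suppose that $\omega_n>n$.
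\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\Phi\in H^2_\rho(\Gamma)$, we have $\scal\Phi{P_{\Gamma,\rho}K_{\zeta,v}}_\Gamma=C_\rho\scal{\Phi(\zeta)}v$.
\item For every cutoff $\phi$ with $\phi(0)=1$, the finite sums of holomorphic functions
\[ Q_T=\sum_{\gamma\in\Gamma}\phi\big(T^{-1}\gamma^{-1}g_\zeta\big)\,K_{\zeta,v}|_\rho\gamma \]
converge to $P_{\Gamma,\rho}K_{\zeta,v}$ uniformly on compact subsets of $\calH_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is \eqref{eq:pair} with $g_0=g_\zeta$ and $d=0$, since $(\Phi|_\rho g_\zeta)_0=f_{1,\rho(\eta^{1/2})\Phi(\zeta)}$.

For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, we have $(K_{\zeta,v}|_\rho\gamma)(z)=\rho\big(\frac1{2i}(Az+B-\overline\zeta(Cz+D))\big)^{-1}v$. Exchanging $z$ and $\zeta$ and inverting $\gamma$ replaces the matrix inside $\rho$ by its conjugate transpose. Hence, for $v'\in V$,
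\[ \scal{Q_T(z)}{v'}=\scal v{\big(P^{\overline\phi,T}_{\Gamma,\rho}K_{z,v'}\big)(\zeta)}. \]
By Thm.\,\ref{thm:conv} and two applications of (i), this tends to
\[ C_\rho^{-1}\scal{P_{\Gamma,\rho}K_{\zeta,v}}{P_{\Gamma,\rho}K_{z,v'}}_\Gamma=\scal{(P_{\Gamma,\rho}K_{\zeta,v})(z)}{v'}. \]
Moreover, Cor.\,\ref{cor:decay}(i), \eqref{eq:param}, and the Sobolev embedding bound $(P^{\overline\phi,T}_{\Gamma,\rho}f)(\zeta)$, uniformly for large $T$, by finitely many of the seminorms $\norm{Df}_\infty$, $D\in\mathcal U(\mathfrak g)$. For $f=K_{z,v'}$ these are locally bounded in $z$. So the $Q_T$ are locally uniformly bounded, and (ii) follows from Vitali's theorem.
\end{proof}

\section{Non-vanishing in large level}\label{sec:nonvan}

Let $\Gamma_n(N)$ be the principal congruence subgroup of level $N$. For $\omega_n>2n$, non-vanishing in large level is proved in \cite[Thm.\,8.2]{zunar24} by Mui\'c's $L^1$-criterion, and quantified in \cite{zunar26}. We keep the idea of working on a set that injects into $\Gamma\backslash G$, but estimate the remainder by Lem.\,\ref{lem:strong}.

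\begin{theorem}\label{thm:nonvan}
Suppose that $\omega_n>n+1$, and let $f\in\calO_\rho$. For all $N\geq6$ and all subgroups $\Gamma\subseteq\Gamma_n(N)$, we have
\[ \norm{P_{\Gamma,\rho}f}_\Gamma=\norm{F_f}_{L^2(G,V)}+O_{\rho,f}\big(N^{-1/2}(\log N)^c\big). \]
Consequently, for every $d$ there is an $N_0=N_0(\rho,d)$ such that for $N\geq N_0$, the map $P_{\Gamma,\rho}$ is injective on the span of the functions $f_{\mu,v}$ with $\deg\mu\leq d$.
\end{theorem}

\begin{proof}
Every $\gamma\in\Gamma\setminus\{1\}$ has $\norm\gamma\geq N-1$, and $\norm{g^{-1}}=\norm g$ on $G$. So for $T=\sqrt{N-2}$, the $\Gamma$-translates of the set $\{g:\norm g\leq T\}$ are disjoint, and $P_\Gamma$ preserves the $L^2$-norm of functions supported in this set. Fix a cutoff $\phi$ supported in the unit ball with $\phi(0)=1$. By Lem.\,\ref{lem:O}(ii),
\[ \norm{P^{\phi,T}_{\Gamma,\rho}f}_\Gamma=\norm{\phi(T^{-1}\,\cdot\,)F_f}_{L^2(G,V)}=\norm{F_f}_{L^2(G,V)}+O(T^{-1}). \]
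Take $U=\{g:\norm g<2\}$ in \eqref{eq:param}. Then the norms of the $P_\Gamma\alpha_i$ do not depend on $\Gamma$, and Lem.\,\ref{lem:strong} gives
\[ \norm{P^{\phi,T}_{\Gamma,\rho}f-P_{\Gamma,\rho}f}_\Gamma\ll T^{-1}(\log T)^c, \]
uniformly in $\Gamma$. This proves the estimate. By polarization, the Gram matrix of the images of a basis of the given finite-dimensional space tends to a positive definite matrix as $N\to\infty$, uniformly in $\Gamma$. This proves injectivity.
\end{proof}

\begin{remark*}
For $\omega_n=n+1$, our argument gives no rate of convergence, and hence no analogue of Thm.\,\ref{thm:nonvan}. We also leave open whether the smooth cutoff in Thm.\,\ref{thm:main} can be replaced by a sharp one, and whether for $\omega_n\leq n$ the sums \eqref{eq:PT} converge after division by a suitable function of $T$.
\end{remark*}

\end{document}
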